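\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\p}{\partial}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Riem}{\operatorname{Riem}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\half}{\tfrac12}

\begin{document}
\title{Orlov-Schulman symmetries and the $\tau$-function of the self-dual conformal structure equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
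\maketitle

\begin{abstract}
We introduce a $\tau$-function for the self-dual conformal structure (SDCS) hierarchy and lift the Orlov-Schulman symmetries to it. The lifted symmetries commute with the hierarchy and faithfully realise the three-dimensional Virasoro algebra, a non-split extension of vector fields by one-forms modulo exact forms. The logarithms of $\tau$-functions are exactly the solutions of a Paneitz equation with a curvature source. This gives a Lax pair and a hierarchy for neutral self-dual metrics whose $Q$-curvature is a constant multiple of $|W|^2$. In the Riemann-Hilbert dressing scheme, $\tau$ is a determinant that vanishes exactly where the problem degenerates.
\end{abstract}

\section{Introduction}
The starting point of this work is Bogdanov's paper \cite{B26}, which extends the Orlov-Schulman symmetries from the Manakov-Santini hierarchy \cite{B25} to the hierarchy of the self-dual conformal structure (SDCS) equations. There the symmetries act on wave functions and realise a Lie algebra of three-dimensional vector fields. Here we lift them to a $\tau$-function. They then generate a larger algebra, and they act on metrics instead of conformal classes.

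For the KP hierarchy, the additional symmetries of \cite{OS} lift to the $\tau$-function and acquire a central extension \cite{ASvM}. The same happens in the dispersionless limit \cite{TT}. In higher dimensions, Takasaki \cite{Tak} obtained such a lift for a hierarchy of Hamiltonian vector fields. His construction uses a trace, so the extra dimensions have to be compactified to a torus. The potential of the heavenly equation has also been treated as a $\tau$-function \cite{BK}, but, as noted in \cite{Tak}, its symmetries have no anomaly. The SDCS hierarchy is built on general vector fields and has no compact directions. Its Orlov-Schulman algebra has no nontrivial central extension (Section \ref{sec:hier}), so an anomaly must be of a different kind.

The commutativity of the Lax pair \cite{BDM}
\begin{equation}\label{Lax}
\begin{aligned}
X_1&=D_1-\lambda\p_x+f_x\p_\lambda,& D_1&=\p_z+F_x\p_x+G_x\p_y,\\
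X_2&=D_2-\lambda\p_y+f_y\p_\lambda,& D_2&=\p_w+F_y\p_x+G_y\p_y
\end{aligned}
\end{equation}
is the SDCS system
\begin{equation}\label{SDCS}
QF=f_y,\qquad QG=-f_x,\qquad Qf=0,\qquad\text{where } Q=D_2\p_x-D_1\p_y .
\end{equation}
By \cite{DFK}, the self-dual conformal structures of signature $(2,2)$ are locally, for a suitable orientation, exactly the classes of the metrics
\begin{equation}\label{metric}
g=2\bigl(dw\,dx-dz\,dy-F_y\,dw^2-(F_x-G_y)\,dw\,dz+G_x\,dz^2\bigr)
\end{equation}
with $F,G,f$ solving (\ref{SDCS}). Fix constants $c_1,c_2$ and put, for square matrices,
\[
\la M_1,M_2\ra=c_1\tr(M_1M_2)+c_2\tr M_1\tr M_2 .
\]
We extend the hierarchy by new variables, one of which is $\varphi=\log\tau$, and prove three results. In them $\Psi$ is the triple of basic wave functions, a prime denotes the Jacobian matrix, and $\equiv$ is equality modulo exact forms.

\medskip\noindent\textbf{(A)} \emph{Every Orlov-Schulman symmetry $\delta_\cV$ lifts to a symmetry of the extended hierarchy, and
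\begin{equation}\label{anomaly}
[\delta_\cV,\delta_\cW]\log\tau=\delta_{[\cW,\cV]}\log\tau+\Res\Psi^*\la\cV',\d\cW'\ra .
\end{equation}
Together with the symmetries $\delta\log\tau=-\Res\Psi^*a$, where $a$ is a one-form, the lifts give a faithful realisation of an abelian extension of the Orlov-Schulman algebra. This extension does not split unless $c_1=c_2=0$.}

\medskip\noindent\textbf{(B)} \emph{Every solution of (\ref{SDCS}) extends to a solution $\Psi$ of the hierarchy. A function $\varphi(x,y,z,w)$ is the logarithm of a $\tau$-function of $\Psi$, taken at zero higher times, if and only if
\begin{multline}\label{taueq}
Q^2\varphi-\{\rho,Q\varphi\}+f_{yy}\varphi_{xx}-2f_{xy}\varphi_{xy}+f_{xx}\varphi_{yy}
=\la M_{xx},M_{yy}\ra-\la M_{xy},M_{xy}\ra ,
\end{multline}
where $M=\p(F,G)/\p(x,y)$, $\rho=F_x+G_y$ and $\{a,b\}=a_xb_y-a_yb_x$. In terms of the Paneitz operator $P_g$, the $Q$-curvature $\cQ_g$ and the Weyl tensor $W$, this equation is
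\begin{equation}\label{Paneitz}
P_g\log\tau=2(c_1+4c_2)\,\cQ_g-\half c_1|W|^2 .
\end{equation}
For $c_1=-4\kappa$, $c_2=\kappa-\frac14$, the metrics $\tau g$ are locally all the self-dual metrics of signature $(2,2)$ with $\cQ=\kappa|W|^2$.}

\medskip\noindent\textbf{(C)} \emph{For solutions given by the Riemann-Hilbert problem, $\d\log\tau$ is an explicit contour integral. For $c_1=1$, the function $\tau$ is holomorphic on a simply connected family of such solutions and vanishes exactly where the linearised problem has a nonzero solution.}

\medskip
The precise setting of each statement is given below. Forgetting the new variables in (A) gives back the compatibility and the commutation relations of \cite{B26}. Unlike the KP case, $\tau$ is not determined by $\Psi$ up to a constant factor. By (B), one may add to $\log\tau$ any solution of $P_g\varphi=0$, and the anomaly in (\ref{anomaly}) is such a solution. We make no claim about Hirota equations.

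Several ingredients come from elsewhere. The abelian extension is the multidimensional Virasoro algebra of Eswara Rao and Moody \cite{RM} and Larsson \cite{Lar}; see also \cite{Bil,BN}. Changes of variables accompanied by a two-form, as in Section \ref{sec:tau}, come from the theory of chiral differential operators \cite{GMS}. Determinants on twistor lines were used as $\tau$-functions for reductions of the self-dual Yang-Mills equations in \cite{MSW}. A fourth-order scalar field with a curvature source, arising from closed two-forms on twistor space, appears in anomaly cancellation for self-dual Yang-Mills theory \cite{Cos} and for self-dual Einstein gravity \cite{BSS}. Equation (\ref{Paneitz}) is a counterpart of that field equation for an arbitrary self-dual conformal structure. For recent twistor work on the symmetries of self-dual conformal gravity, see \cite{HRS}.

\section{The SDCS hierarchy}\label{sec:hier}
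Put $\xi=(\xi^0,\xi^1,\xi^2)=(\lambda,x,y)$ and $\p_i=\p/\p\xi^i$. The times are $t^\alpha_n$, $\alpha=1,2$, $n\geqslant0$, with $t^1_0=x$, $t^2_0=y$, $t^1_1=z$, $t^2_1=w$, and $\p^\alpha_n=\p/\p t^\alpha_n$. Functions of $\xi$ are formal Laurent series in $\lambda^{-1}$. For solutions, their coefficients are holomorphic in a polydisc, or smooth in a box, in the variables $x,y,z,w$. They are formal power series in the higher times, and the bound on the powers of $\lambda$ may depend on the monomial in these times.

The differential $\d$ is taken in $\xi$ only. The subscripts $+$ and $-$ select the nonnegative and the negative powers of $\lambda$ in all components of a vector field or a form. Both projections commute with $\d$. The residue of a form is the coefficient $\eta$ in its term $\eta\wedge\lambda^{-1}\d\lambda$. It commutes with $\d$ and vanishes on exact one-forms.

The wave functions $\Psi=(\Psi^0,\Psi^1,\Psi^2)$ of \cite{BDM,B26} can be written as $\Psi=E\circ\Phi$, where
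\[
E(\xi)=\Bigl(\lambda,\ x+\sum_{n\geqslant1}t^1_n\lambda^n,\ y+\sum_{n\geqslant1}t^2_n\lambda^n\Bigr),\qquad
\Phi=\xi+\lambda^{-1}(f,F,G)+O(\lambda^{-2}).
\]
The pull-back $X=\Psi^*\cV$ of a vector field is defined by $X\Psi=\cV(\Psi)$. Let $e^\alpha_n=\lambda^n\p_\alpha$ and $V^\alpha_n=\Psi^*e^\alpha_n=\Phi^*e^\alpha_n$. The Lax-Sato equations are
\begin{equation}\label{LS}
\p^\alpha_n\Psi=V^\alpha_{n+}\Psi,\qquad\text{or equivalently}\qquad \p^\alpha_n\Phi=-V^\alpha_{n-}\Phi .
\end{equation}
For $n=1$ they read $X_\alpha\Psi=0$. The Orlov-Schulman symmetries of \cite{B26} are
\begin{equation}\label{OS}
\delta_\cV\Psi=-(\Psi^*\cV)_-\Psi .
\end{equation}
We take $\cV$ in the Lie algebra $\g$ of vector fields with coefficients in $\mathbb C[\lambda^{\pm1},x,y]$.

The algebra $\g$ has no nontrivial central extension (for the torus, compare \cite{RSS}). Indeed, let $\omega$ be a scalar two-cocycle. A field $Y$ commuting with $\p_x$ is a sum of eigenvectors of $\ad(x\p_x)$ with eigenvalues $0$ and $-1$. The cocycle identity for $x\p_x,\p_x,Y$ then gives $\omega(\p_x,Y)=0$. So $\omega(\p_x,\cdot)$ factors through $\ad\p_x$, and after subtracting a coboundary it vanishes. Now $\omega([\p_x,Y],Z)=-\omega(Y,[\p_x,Z])$ for all $Y,Z$. Since $\ad\p_x$ is surjective and locally nilpotent, $\omega=0$.

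We therefore use an abelian extension. For pairs $\hat X=(X,a)$ of a vector field and a one-form modulo exact forms, put \cite{RM,Lar}
\begin{equation}\label{bracket}
[(X,a),(Y,b)]=\bigl([X,Y],\ L_Xb-L_Ya+c(X,Y)\bigr),\qquad c(X,Y)=\la X',\d Y'\ra .
\end{equation}
Here $L$ is the Lie derivative and $(X')^i_j=\p_jX^i$. Writing $X(\cdot)$ for the componentwise derivative, we have
\begin{equation}\label{jac}
[X,Y]'=X(Y')-Y(X')-[X',Y'].
\end{equation}
With this formula, the Jacobi identity reduces to the exactness of $\d\la[X',Y'],Z'\ra$.

Let $\hat\g$ be the algebra of pairs with coefficients in $\mathbb C[\lambda^{\pm1},x,y]$. We use the same bracket for pairs whose coefficients are series. The `plus' pairs form a subalgebra. The bracket of two `minus' pairs is $O(\lambda^{-2})$, so it is `minus' and has zero residue. The pairs $\hat e^\alpha_n=(e^\alpha_n,0)$ commute.

\section{The $\tau$-function and its Orlov-Schulman symmetries}\label{sec:tau}
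\subsection{Changes of variables}
The cocycle $c$ is not invariant under changes of variables, and a two-form is needed to correct this. Put
\[
\Gamma=(\Phi')^{-1}\d\Phi',\qquad \Gamma_X=i_X\Gamma,\qquad H(\Gamma)=\frac{c_1}{6}\tr(\Gamma\wedge\Gamma\wedge\Gamma).
\]
Given a two-form $\Omega$ with $\d\Omega=H(\Gamma)$, define
\begin{equation}\label{T}
T(\cV,a)=\bigl(X,\ \Phi^*a-k(X)\bigr),\qquad X=\Phi^*\cV,\qquad
k(X)=i_X\Omega+\la\Gamma,X'+\half\Gamma_X\ra .
\end{equation}

\emph{The map $T$ is a homomorphism for the bracket (\ref{bracket}).}
Let $X=\Phi^*\cV$, $Y=\Phi^*\cW$ and $D=\d+[\Gamma,\cdot\,]$. Differentiating $\Phi'X=\cV(\Phi)$ gives
\begin{equation}\label{conj}
(\Phi')^{-1}\,\cV'(\Phi)\,\Phi'=X'+\Gamma_X ,
\end{equation}
so $\Phi^*c(\cV,\cW)=\la X'+\Gamma_X,D(Y'+\Gamma_Y)\ra$. We have to show that
\[
\Delta k:=L_Xk(Y)-L_Yk(X)-k([X,Y])\equiv c(X,Y)-\Phi^*c(\cV,\cW).
\]
Write $k=k_0+k_1+\half k_2$ with $k_0=i_X\Omega$, $k_1=\la\Gamma,X'\ra$ and $k_2=\la\Gamma,\Gamma_X\ra$. From $\d\Gamma=-\Gamma\wedge\Gamma$ we get $L_X\Gamma=D\Gamma_X$. Using also (\ref{jac}) and $\la DM_1,M_2\ra\equiv-\la M_1,DM_2\ra$, we find
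\begin{align*}
\Delta k_0&\equiv i_Yi_X\d\Omega=\half\la\Gamma,[\Gamma_X,\Gamma_Y]\ra,\\
\Delta k_1&=\la D\Gamma_X,Y'\ra-\la D\Gamma_Y,X'\ra+\la\Gamma,[X',Y']\ra\\
&\equiv c(X,Y)-\Phi^*c(\cV,\cW)+\la\Gamma_X,D\Gamma_Y\ra,\\
\Delta k_2&\equiv-2\la\Gamma_X,D\Gamma_Y\ra-\la\Gamma,[\Gamma_X,\Gamma_Y]\ra .
\end{align*}
Adding these with weights $1,1,\half$ gives the claim, Q.E.D.

\emph{For any pair $\hat U=(U,u)$, the variation
\begin{equation}\label{var}
\delta\Phi=U\Phi,\qquad \delta\Omega=L_U\Omega+\half\la\d U'\wedge\Gamma\ra+\d u
\end{equation}
preserves the relation $\d\Omega=H(\Gamma)$, and}
\begin{equation}\label{varT}
\delta(T\hat\cV)=[\hat U,T\hat\cV].
\end{equation}
Put $\delta^\circ=\delta-L_U$, where $L_U$ acts on matrices entrywise. Then $\delta^\circ X=0$, $\delta^\circ\Phi^*a=0$ and $\delta^\circ\Gamma=DU'$. Hence
\[
\delta^\circ H=\half c_1\tr(\d U'\wedge\Gamma\wedge\Gamma)=\half\d\la\d U'\wedge\Gamma\ra,
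\]
which is the first claim. For $K=X'+\half\Gamma_X$, formula (\ref{jac}) gives $\delta^\circ K=-\half X(U')+[K,U']$. Therefore
\begin{align*}
\delta^\circ k(X)&=i_X\d u+\half\la X(U'),\Gamma\ra-\half\la\d U',\Gamma_X\ra+\la DU',K\ra+\la\Gamma,\delta^\circ K\ra\\
&=i_X\d u+\la\d U',X'\ra\equiv L_Xu-c(U,X).
\end{align*}
This is (\ref{varT}), Q.E.D.

Both statements also hold with $E$ in place of $\Phi$. The matrices $(E')^{-1}\d E'$ and $(e^\alpha_n)'$ have nonzero entries only in the positions $(1,0)$ and $(2,0)$, so all their products and traces vanish. We may thus take $\Omega=0$ for $E$. The resulting homomorphism $T_E$ has
\begin{equation}\label{TE}
k_E(Y)=c_1\sum_\alpha E^\alpha_{\lambda\lambda}\,\p_\alpha Y^0\,\d\lambda,\qquad
T_E\hat e^\alpha_n=\hat e^\alpha_n,\qquad
\p^\alpha_n(T_E\hat\cV)=[\hat e^\alpha_n,T_E\hat\cV]\quad(n\geqslant1).
\end{equation}
We put $\cT=T\circ T_E$. The vector part of $\cT(\cV,a)$ is $\Psi^*\cV$.

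\subsection{The extended hierarchy}
The dependent variables of the extended hierarchy form a triple $(\Phi,\Omega,\varphi)$. Here $\Omega$ is a `minus' two-form, $\varphi$ does not depend on $\lambda$, and
\begin{equation}\label{triple}
\d\Omega=H(\Gamma),\qquad \Res\Omega=\d\varphi .
\end{equation}
These constraints are solved algebraically. Integrating the $\d\lambda$-components in $\lambda$, and noting that a closed `minus' form without $\d\lambda$ is zero, we obtain the following fact.
\begin{quote}
$(*)$ If $B$ is a closed `minus' two-form and $\Res B=\d\chi$, there is a `minus' one-form $u$ with $\d u=B$ and $\Res u=\chi$. It is unique modulo exact forms, and unique if its $\d\lambda$-component is taken to be $\chi/\lambda$.
\end{quote}
Since $H(\Gamma)=O(\lambda^{-3})$, it has a unique `minus' primitive $\Omega_0=O(\lambda^{-2})$ proportional to $\d x\wedge\d y$. By $(*)$, the general solution of (\ref{triple}) is
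\begin{equation}\label{free}
\Omega=\Omega_0+\d\sigma,\qquad \sigma=\varphi\,\lambda^{-1}\d\lambda+p\,\d x+q\,\d y,
\end{equation}
with arbitrary `minus' series $p,q$. So $\varphi$ and the coefficients of $\Phi,p,q$ are free variables. Flows and symmetries will be derivations, commuting with $\p_x$ and $\p_y$, of the algebra of differential polynomials in these variables with coefficients depending on the times.

A `minus' pair $\hat U=(U,u)$ defines a variation of the triple by (\ref{var}) and
\[
\delta\varphi=\Res u .
\]
The second constraint in (\ref{triple}) is preserved because the first two terms of $\delta\Omega$ are $O(\lambda^{-2})$. Conversely, by $(*)$ every variation of the triple arises from a unique `minus' pair, which we call its \emph{generator}.

\emph{If $\delta_1,\delta_2$ have generators $\hat U_1,\hat U_2$, then $[\delta_1,\delta_2]$ has the generator}
\begin{equation}\label{MC}
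\delta_1\hat U_2-\delta_2\hat U_1-[\hat U_1,\hat U_2].
\end{equation}
Let $(Z,b)$ be the difference between (\ref{MC}) and the true generator. Then $\Res b=0$, and by (\ref{varT}) the pair $(Z,b)$ commutes with $T\hat\g$. A vector field or a two-form invariant under the frame $\Phi^*\p_i$ has constant components in this frame. If it is also invariant under $\Phi^*(\xi^i\p_i)$, it is zero. This gives first $Z=0$ and then $\d b=0$. By $(*)$, $b\equiv0$, Q.E.D.

We now define the flows and the symmetries by their generators:
\begin{equation}\label{def}
\p^\alpha_n:\ -(\cT\hat e^\alpha_n)_-\quad(n\geqslant1),\qquad\qquad
\delta_{\hat\cV}:\ -(\cT\hat\cV)_-\quad(\hat\cV\in\hat\g).
\end{equation}
The flows act on the explicit times in the usual way, and the symmetries leave the times fixed. The vector parts of (\ref{def}) are (\ref{LS}) and (\ref{OS}). For a solution of the flows (\ref{def}), we call $\tau=\mathrm e^\varphi$ a \emph{$\tau$-function} of $\Psi$. Explicitly, with $X=\Psi^*\cV$,
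\begin{align}
\p^\alpha_n\log\tau&=\Res k(V^\alpha_n),\label{tauflow}\\
\delta_{(\cV,a)}\log\tau&=\Res\Bigl(k(X)-\Psi^*a+c_1\sum_{\alpha,n}n(n-1)\,t^\alpha_n(\Psi^0)^{n-2}(\p_\alpha\cV^0)(\Psi)\,\d\Psi^0\Bigr).\label{tausym}
\end{align}
We write $\delta_\cV$ for $\delta_{(\cV,0)}$.

\section{Compatibility and commutation relations}
Here we prove (A). After Section \ref{sec:tau}, the commutators are computed by the usual splitting argument. Let $A=\cT\hat\cV$, $B=\cT\hat\cW$, $C=\cT\hat e^\alpha_n$ and $\tilde C=\cT\hat e^\beta_m$, so that $[C,\tilde C]=0$. By (\ref{varT}) and (\ref{TE}),
\begin{equation}\label{adj}
\delta_{\hat\cV}B=-[A_-,B],\qquad \p^\alpha_nB=-[C_-,B]+[C,B]=[C_+,B].
\end{equation}
By (\ref{MC}), the commutators have the following generators:
\begin{align*}
[\p^\alpha_n,\p^\beta_m]&:\quad -[C_+,\tilde C]_-+[\tilde C_+,C]_--[C_-,\tilde C_-]=-[C,\tilde C]_-=0,\\
[\p^\alpha_n,\delta_{\hat\cW}]&:\quad -[C_+,B]_--[B_-,C]_--[C_-,B_-]=0,\\
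[\delta_{\hat\cV},\delta_{\hat\cW}]&:\quad [A_-,B]_--[B_-,A]_--[A_-,B_-]=[A,B]_- .
\end{align*}
So the flows commute with each other and with all the symmetries. Since $\cT$ is a homomorphism, the third line gives
\begin{equation}\label{comm}
[\delta_{\hat\cV},\delta_{\hat\cW}]=\delta_{[\hat\cW,\hat\cV]} .
\end{equation}
Formula (\ref{anomaly}) follows from (\ref{comm}), (\ref{bracket}) and (\ref{tausym}).

\emph{The map $\hat\cV\mapsto\delta_{\hat\cV}$ is injective.} Its kernel is an ideal of $\hat\g$. For the triple $(\xi,0,0)$ at $t^\alpha_n=0$, $n\geqslant1$, the map $\cT$ is the identity. Hence the ideal consists of `plus' pairs. Put $\chi^j=\lambda^{-2}\xi^j$; these are three `minus' functions with independent differentials.

Suppose the ideal has an element with nonzero vector part. Repeated brackets with the $\p_i$ make this part a nonzero constant field $Y$. Then $[Y,\chi^j\p_x]=Y(\chi^j)\p_x$ is both `plus' and `minus', so $Y(\chi^j)=0$ for all $j$, a contradiction.

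Suppose next that the ideal contains $(0,a)$ with $\d a\neq0$. In the same way we can make $\d a$ constant and nonzero. The bracket with $\chi^j\p_i$ is the `minus' form $\chi^j\,i_{\p_i}\d a$, which must therefore be exact. Thus $\d\chi^j\wedge i_{\p_i}\d a=0$ for all $i,j$, so $\d a=0$, again a contradiction. Finally, a closed `plus' one-form is exact.

\emph{The extension $\hat\g\to\g$ does not split for $(c_1,c_2)\neq(0,0)$.} For a constant diagonal $2\times2$ matrix $m$, the fields $\cV_\pm=\lambda^{\pm1}m^\alpha_\beta\xi^\beta\p_\alpha$ commute and vanish at $x=y=0$. Take any lifts $(\cV_\pm,a_\pm)$. The forms $L_{\cV_\pm}a_\mp\equiv i_{\cV_\pm}\d a_\mp$ have zero residue at $x=y=0$. So the residue of the bracket of the lifts at this point is that of $c(\cV_-,\cV_+)$, namely $\la m,m\ra$. It equals $2c_1$ for $m=\operatorname{diag}(1,-1)$ and $c_1+c_2$ for $m=\operatorname{diag}(1,0)$. For one of these choices no lifts commute. This completes the proof of (A), Q.E.D.

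The proofs of compatibility and of (\ref{comm}) do not depend on the number of families of times. With one family, they give a $\tau$-function and lifted symmetries for the Manakov-Santini hierarchy.

\section{The $\tau$-function and self-dual metrics}
\subsection{The Lax pair and the equation for $\log\tau$}
Write $\Omega=\lambda^{-1}(\d\varphi\wedge\d\lambda+\psi\,\d x\wedge\d y)+O(\lambda^{-2})$. We have $V^\alpha_1=\lambda\p_\alpha+O(1)$ and $\Gamma=O(\lambda^{-1})$, so only the term $i_X\Omega$ contributes to $k(V^\alpha_1)_+$. The operators $\hat X_\alpha=\p^\alpha_1-(T\hat e^\alpha_1)_+$ are therefore
\begin{equation}\label{extLax}
\hat X_1=(X_1,\ \varphi_x\d\lambda+\psi\,\d y),\qquad \hat X_2=(X_2,\ \varphi_y\d\lambda-\psi\,\d x).
\end{equation}
On a solution of the extended hierarchy they commute, since by (\ref{adj})
\[
\p^\alpha_n\tilde C_+-\p^\beta_mC_+-[C_+,\tilde C_+]=\bigl([C,\tilde C]-[C_-,\tilde C_-]\bigr)_+=0 .
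\]

The vector part of $[\hat X_1,\hat X_2]=0$ is (\ref{SDCS}). To find the one-form part, write $X_\alpha=\p^\alpha_1+Y_\alpha$ and $\cL_\alpha=\p^\alpha_1+L_{Y_\alpha}$. We have $c(Y_1,Y_2)=\la M_x,\d M_y\ra-c_1\d f_{xy}$. Using $\lambda\,\d\psi\equiv-\psi\,\d\lambda$, we obtain
\begin{multline*}
\cL_1(\varphi_y\d\lambda-\psi\,\d x)-\cL_2(\varphi_x\d\lambda+\psi\,\d y)+c(Y_1,Y_2)\\
\equiv(\psi-Q\varphi)\,\d\lambda-(D_1\psi)\,\d x-(D_2\psi)\,\d y-\psi\,\d\rho+\varphi_y\d f_x-\varphi_x\d f_y+\la M_x,\d M_y\ra .
\end{multline*}
The coefficients on the right do not depend on $\lambda$, so this form is exact if and only if it is closed. That is, $\psi-Q\varphi$ must be independent of $x,y$, and
\[
Q\psi-\{\rho,\psi\}+f_{yy}\varphi_{xx}-2f_{xy}\varphi_{xy}+f_{xx}\varphi_{yy}=\la M_{xx},M_{yy}\ra-\la M_{xy},M_{xy}\ra .
\]
The operator $Q-\{\rho,\cdot\}$ annihilates functions of $z,w$. Hence every $\log\tau$ satisfies (\ref{taueq}). Conversely, (\ref{SDCS}) and (\ref{taueq}) imply that the operators (\ref{extLax}) with $\psi=Q\varphi$ commute.

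It remains to extend a solution of (\ref{SDCS}), (\ref{taueq}) to the hierarchy. On functions and on one-forms, the operators $\cL_\alpha$ commute. They equal $-\lambda\p_\alpha$, acting componentwise, up to terms that do not raise the order in $\lambda$. This gives the following recursion.
\begin{quote}
$(**)$ If $r_1,r_2=O(\lambda^{-m})$ and $\cL_1r_2=\cL_2r_1$, there is $v=O(\lambda^{-m-1})$ with $\cL_\alpha v=-r_\alpha$.
\end{quote}
Indeed, the leading coefficients of $r_1,r_2$ are the $x$- and $y$-derivatives of a single coefficient, which we take as the leading one of $v$. The remainders satisfy the same hypothesis with $m+1$, and we repeat.

Apply $(**)$ first to $r_\alpha=X_\alpha(\lambda+f/\lambda)=O(\lambda^{-1})$. This gives $\Psi^0=\lambda+f/\lambda+O(\lambda^{-2})$ with $X_\alpha\Psi^0=0$. Starting in the same way from $x+z\Psi^0+F/\lambda$ and $y+w\Psi^0+G/\lambda$, we get $\Psi^1$ and $\Psi^2$. Thus we have $\Phi$ satisfying (\ref{LS}) for $n=1$. The rest of the argument applies to any such $\Phi$.

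Define $\Omega$ by (\ref{free}) with $p=0$ and $q=q_1/\lambda$, where $\p_xq_1=\psi=Q\varphi$. Let $\hat U_\alpha$ be the generator of the derivative $\p^\alpha_1$ of this triple. Then
\[
\hat U_\alpha+(T\hat e^\alpha_1)_-=(0,r_\alpha)
\]
for some `minus' one-forms $r_\alpha$, and we need to make them exact. By (\ref{MC}) and (\ref{varT}), the two operators
\[
\p^\alpha_1-\hat U_\alpha-T\hat e^\alpha_1=\hat X_\alpha-(0,r_\alpha)
\]
commute. The $\hat X_\alpha$ commute as well, so $\cL_1r_2-\cL_2r_1=\d\chi$ for some $\chi=O(\lambda)$.

Solve $X_1\tilde\chi=\chi$ with $\tilde\chi=O(1)$ by successive integration in $x$, and replace $r_2$ by $r_2-\d\tilde\chi$. Now $\cL_1r_2=\cL_2r_1$, the forms $r_\alpha$ are $O(1)$, and their $\d\lambda$-components are $O(\lambda^{-1})$. By $(**)$ there is a `minus' one-form $v$ with $\cL_\alpha v=-r_\alpha$, and we can choose it with $\Res v=0$.

Replace $\Omega$ by $\Omega+\d v$, keeping $\varphi$. With $U=-V^\alpha_{1-}$, this adds $\p^\alpha_1v-L_Uv$ to the one-form part of $\hat U_\alpha$, and it adds $-L_{V^\alpha_1}v$ to that of $T\hat e^\alpha_1$. So the class of $r_\alpha$ changes by $(\cL_\alpha v)_-$ and becomes zero. The new triple satisfies (\ref{def}) for $n=1$.

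The higher flows are evolution equations for the free variables, and they commute with each other and with the first two. Their Taylor series with this initial triple therefore solves the whole extended hierarchy. This proves the first two assertions of (B), Q.E.D.

In the analytic case, (\ref{taueq}) has local solutions by the Cauchy-Kovalevskaya theorem. So every analytic $\Psi$ locally has $\tau$-functions.

\subsection{The Paneitz operator and $Q$-curvature}
With $R$ the scalar curvature and $\Delta=\nabla^a\nabla_a$, the standard definitions \cite{Pan,BO} are
\[
P_g=\Delta^2+\nabla_a\bigl(2R^{ab}-\tfrac23Rg^{ab}\bigr)\nabla_b,\qquad
\cQ_g=\tfrac16\bigl(-\Delta R+R^2-3|\Ric|^2\bigr).
\]
In any signature they satisfy
\begin{equation}\label{conf}
\mathrm e^{4\omega}\cQ_{\mathrm e^{2\omega}g}=\cQ_g+P_g\omega .
\end{equation}
All squared norms are full contractions.

In this subsection $(s^1,s^2)=(w,-z)$, $(x_1,x_2)=(x,y)$, $\p_i=\p/\p s^i$ and $\p^i=\p/\p x_i$. Primed indices refer to the coordinates $x_i$. The metric (\ref{metric}) is
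\[
g=2\,ds^idx_i+B_{ij}ds^ids^j,\qquad B_{11}=-2F_y,\quad B_{12}=F_x-G_y,\quad B_{22}=2G_x .
\]
Put $\zeta_i=\p^kB_{ik}$. Then $\zeta=\zeta_i\p^i=\{\rho,\cdot\}$ is divergence-free, and $\Delta=2Q-\zeta$. The nonzero Christoffel symbols are
\begin{gather*}
\Gamma^k_{ij}=-\half\p^kB_{ij},\qquad \Gamma^{k'}_{ij'}=\half\p^jB_{ik},\\
\Gamma^{k'}_{ij}=\half\bigl(\p_iB_{jk}+\p_jB_{ik}-\p_kB_{ij}+B_{kl}\p^lB_{ij}\bigr).
\end{gather*}
Since $\det g$ is constant, $R_{ab}=\p_c\Gamma^c_{ab}-\Gamma^c_{ad}\Gamma^d_{bc}$. This gives
\[
R_{i'j'}=0,\qquad 2R_{ij'}=\p^j\zeta_i,\qquad
2R_{ij}=-\Delta B_{ij}+\p_i\zeta_j+\p_j\zeta_i-\p^kB_{il}\,\p^lB_{jk}.
\]
In particular $R=\p^i\zeta_i=0$.

Differentiating the first two equations (\ref{SDCS}), we find
\begin{align*}
QB_{11}&=-2f_{yy}+2F_{yy}(F_{xx}-G_{xy})-2F_{xy}(F_{xy}-G_{yy}),\\
QB_{12}&=2f_{xy}+2F_{yy}G_{xx}-2F_{xy}G_{xy},\\
QB_{22}&=-2f_{xx}+2G_{xx}(G_{yy}-F_{xy})-2G_{xy}(G_{xy}-F_{xx}).
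\end{align*}
With $h_{11}=f_{yy}$, $h_{12}=-f_{xy}$, $h_{22}=f_{xx}$, these three equations say that
\[
2QB_{ij}=-4h_{ij}+\zeta_i\zeta_j-\p^kB_{il}\,\p^lB_{jk}.
\]
Substituting into the Ricci tensor, we obtain
\begin{equation}\label{Ric}
2\Ric=L_\zeta g-(\zeta_i\,ds^i)^2+4h_{ij}\,ds^ids^j .
\end{equation}

Four times the operator on the left of (\ref{taueq}) is
\[
(\Delta-\zeta)(\Delta+\zeta)+4h_{ij}\p^i\p^j=\Delta^2+\bigl([\Delta,\zeta]-\zeta^2+4h_{ij}\p^i\p^j\bigr).
\]
The operator in parentheses is of second order and annihilates constants. It is self-adjoint because $\zeta$ is skew-adjoint and $\p^ih_{ij}=0$. By (\ref{Ric}) its symbol is $2R^{ab}$. Hence it equals $2\nabla_aR^{ab}\nabla_b$, and the left side of (\ref{taueq}) is $\frac14P_g\varphi$.

For the right side, use the frame $\p_i-\half B_{ij}\p^j$, $\p^i$, in which $g$ pairs primed with unprimed indices. The planes spanned by the $\p^i$ are null and parallel, so $R_{i'j'ab}=0$. Thus only $R_{ij'}$ contributes to $|\Ric|^2$, and only the components $R_{ij'kl'}=-\half\p^j\p^lB_{ik}$ contribute to $|\Riem|^2$. We get
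\begin{align*}
|\Ric|^2&=\half\p^j\zeta_i\,\p^i\zeta_j=-(\rho_{xx}\rho_{yy}-\rho_{xy}^2),\\
|\Riem|^2&=\p^j\p^lB_{ik}\,\p^i\p^kB_{jl}\\
&=8\bigl(F_{xxy}^2+2F_{xyy}G_{xxy}+G_{xyy}^2\\
&\qquad-F_{xxx}F_{xyy}-F_{xxy}G_{xyy}-F_{yyy}G_{xxx}-G_{xxy}G_{yyy}\bigr)\\
&=-8\tr(M_{xx}M_{yy}-M_{xy}^2).
\end{align*}
So (\ref{taueq}) is $P_g\varphi=-\half c_1|\Riem|^2-4c_2|\Ric|^2$. Since $R=0$, we have $|\Riem|^2=|W|^2+2|\Ric|^2$ and $\cQ_g=-\half|\Ric|^2$. This gives (\ref{Paneitz}).

For $c_1=-4\kappa$ and $c_2=\kappa-\frac14$, equation (\ref{Paneitz}) reads $\cQ_g+\half P_g\log\tau=\kappa|W|^2$. By (\ref{conf}) and the conformal weight of $|W|^2$, this is the condition $\cQ=\kappa|W|^2$ for the metric $\tau g$. By \cite{DFK}, every self-dual metric of signature $(2,2)$ is locally conformal to a metric (\ref{metric}). This completes the proof of (B), Q.E.D.

Thus (\ref{extLax}) is a Lax pair for these metrics, and $\hat\g$ is an algebra of their nonlocal symmetries. The value $\kappa=0$ gives all self-dual metrics of this signature with vanishing $Q$-curvature.

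\section{Examples}
\subsection{Scalings, rotations and Galilean transformations}
If the components of $Y$ do not depend on $\lambda$, then $\Phi^*Y=Y+O(\lambda^{-1})$. The $\d\lambda$-component of $\Gamma$ is $O(\lambda^{-2})$, so
\begin{equation}\label{simple}
\Res k(\Phi^*Y)=Y\varphi .
\end{equation}

\paragraph*{Example 1} Let $\cV=m^\alpha_\beta\xi^\beta\p_\alpha$ with a constant $2\times2$ matrix $m$. Then $E^*\cV=\cV+\sum_{n\geqslant1}m^\alpha_\beta t^\beta_ne^\alpha_n$, and (\ref{tauflow}), (\ref{tausym}), (\ref{simple}) give
\[
\delta_\cV\tau=\sum_{n\geqslant0}m^\alpha_\beta\,t^\beta_n\,\p^\alpha_n\tau .
\]
So $\tau$ is a scalar under the scalings, rotations and shears of the two families of times found in \cite{B26}.

\paragraph*{Example 2} Let $\cV=-\p_\lambda$. Then $E^*\cV=-\p_\lambda+\sum_{\alpha,n}n\,t^\alpha_ne^\alpha_{n-1}$. The first term contributes nothing to $\delta\varphi$, by (\ref{simple}), and only $O(\lambda^{-2})$ to $\delta\Phi$. Hence on each of $f,F,G,\tau$ the symmetry acts as
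\[
\delta_\cV=\sum_{\alpha}\sum_{n\geqslant1}n\,t^\alpha_n\,\p^\alpha_{n-1}.
\]
Its flow is the substitution $\sum t^\alpha_n\lambda^n\mapsto\sum t^\alpha_n(\lambda+s)^n$. This extends to all higher times the Galilean transformation $x\mapsto x+sz$, $y\mapsto y+sw$, which is given in \cite{B26} for zero higher times.

\subsection{Anomalous commutators}
\paragraph*{Example 3} Let $\ell_n$ be the symmetry corresponding to $\lambda^{n+1}\p_\lambda$. Formula (\ref{anomaly}) gives the Virasoro relations
\[
[\ell_n,\ell_m]\log\tau=(n-m)\,\ell_{n+m}\log\tau+(c_1+c_2)(n^3-n)\,\delta_{n+m,0}.
\]

\paragraph*{Example 4} The fields $\cV=\lambda y\,\p_y$ and $\cW=xy\,\p_y$ commute, so their symmetries commute on $\Psi$. However, $c(\cV,\cW)=(c_1+c_2)\lambda\,\d x$ and $\Res\Psi^0\d\Psi^1=-F$. Hence
\[
[\delta_\cV,\delta_\cW]\log\tau=-(c_1+c_2)\,F .
\]
The anomaly here depends on the solution. The commutator fixes the conformal class and rescales the metric $\tau g$ by an exponential of $F$.

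\section{The $\tau$-function in terms of the Riemann-Hilbert problem}
We keep finitely many times and use the dressing scheme of \cite{BDM,B26},
\begin{equation}\label{RH}
\Psi_{\rm out}=\mathbf R(\Psi_{\rm in})\qquad\text{for }|\lambda|=1 .
\end{equation}
Here $\Psi_{\rm out}=E\circ\Phi$, the map $\Phi-\xi$ is holomorphic for $|\lambda|\geqslant1$ and vanishes at infinity, and $\Psi_{\rm in}$ is holomorphic for $|\lambda|\leqslant1$. The map $\mathbf R$ is a holomorphic diffeomorphism defined on a domain in $\mathbb C^3$. Projections and residues now refer to Laurent series on the unit circle.

We add to the dressing data a holomorphic two-form $b$ on the domain of $\mathbf R$ such that
\[
\d b=H\bigl((\mathbf R')^{-1}\d\mathbf R'\bigr).
\]
Such a form exists, for instance, when the domain is the product of an annulus and a bidisc.

Consider a solution of (\ref{RH}) that is holomorphic in the times, and assume that $\det\mathbf R'(\Psi_{\rm in})$ has winding number zero on the circle. Put $\mathcal E=E'(\Phi)$ and $A=\Psi_{\rm in}'$. Then
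\begin{equation}\label{fact}
\Psi'_{\rm out}=\mathcal E\,\Phi'=\mathbf R'(\Psi_{\rm in})\,A .
\end{equation}
Since $\det\mathcal E=1$, the argument principle shows that $\Phi'$ is invertible outside the circle and $A$ is invertible inside.

Fix a time $t=t^\alpha_n$, $n\geqslant1$, and let $V=V^\alpha_n$. By (\ref{RH}), the `plus' field $A^{-1}\p_t\Psi_{\rm in}$ equals $V+(\Phi')^{-1}\p_t\Phi$, so it is $V_+$. Thus $\cX=\p_t-V_+$ annihilates $\Psi_{\rm in}$ and $\Psi_{\rm out}$.

Let $\dd$ be the differential in $\lambda$ and all the times, including $x,y$. Put
\begin{gather*}
\alpha=(\Phi')^{-1}\dd\Phi',\qquad \beta=A^{-1}\dd A,\qquad \gamma=(\Psi_{\rm out}')^{-1}\dd\Psi_{\rm out}',\\
\Sigma=\Psi_{\rm in}^*b+\half\la\gamma\wedge(\alpha-\beta)\ra .
\end{gather*}

\emph{The one-form $\Res\Sigma$ is closed, and a $\tau$-function of $\Psi_{\rm out}$ is defined by}
\begin{equation}\label{tauRH}
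\dd\log\tau=\Res\Sigma .
\end{equation}
The Polyakov-Wiegmann identity states that, for a product $g_1g_2$ with Maurer-Cartan forms $\gamma_1,\gamma_2$ of the factors and $\gamma$ of the product,
\[
H(\gamma)=H(\gamma_1)+H(\gamma_2)-\half\dd\la\gamma\wedge\gamma_2\ra .
\]
Applied to the two products in (\ref{fact}), it gives $\dd\Sigma=H(\alpha)-H(\beta)$. The form $H(\alpha)$ is $O(\lambda^{-3})$ and $H(\beta)$ is `plus'. So $\Res\Sigma$ is closed and $\dd\Sigma_-=H(\alpha)$. Let $\Omega$ and $\nu$ be the restrictions of $\Sigma_-$ and $i_{\p_t}\Sigma_-$ to the $\xi$-directions. Then $(\Phi,\Omega,\log\tau)$ satisfies (\ref{triple}).

Put $U=-V_-$, so that $\p_t\Phi=U\Phi$ and $i_{\p_t}\alpha=U'+\Gamma_U$. Contracting $\dd\Sigma_-=H(\alpha)$ with $\p_t$ gives
\[
\p_t\Omega=\d\nu+i_UH(\Gamma)+\half c_1\tr(U'\,\Gamma\wedge\Gamma).
\]
Comparing with (\ref{var}), the generator of $\p_t$ is $(U,u)$ with
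\[
u=\nu-i_U\Omega-\half\la U',\Gamma\ra,\qquad \Res u=\p_t\log\tau .
\]
We must show that $u=k(V)_-$. Let $N=V'+\Gamma_V$. Then
\[
i_\cX\beta=i_\cX\gamma=V_+',\qquad i_\cX\alpha=V_+'-N .
\]
Also $\la\gamma-\alpha,N\ra=0$, because by (\ref{conj}) it equals the pairing of $\mathcal E^{-1}\dd\mathcal E$ with the Jacobian matrix of the field $\lambda^n\p_\alpha$ at $\Phi$. Consequently
\[
i_\cX\Sigma=\half\la\alpha,V_+'+N\ra-\half\la V_+',\beta\ra .
\]
In the $\xi$-directions we therefore have
\[
u-k(V)=i_\cX\Sigma_--\half\la\Gamma,V_+'+N\ra=-i_\cX\Sigma_+-\half\la V_+',\beta\ra .
\]
The last expression is `plus' and $u$ is `minus', so $u=k(V)_-$, Q.E.D.

Replacing $b$ by $b+\mathbf R^*\d a$ multiplies $\tau$ by $\exp\Res\Psi_{\rm out}^*a$. This is how the abelian ideal of $\hat\g$ acts on the dressing data.

Solutions of (\ref{RH}) may be multivalued in the times. So let $\mathcal M$ be a connected complex manifold parametrising a holomorphic family of solutions, with the same assumption on the winding number. Suppose that the times are holomorphic on $\mathcal M$ and are local coordinates on a dense open subset $\mathcal M^\circ$. The matrix
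\[
J=\mathcal E^{-1}\mathbf R'(\Psi_{\rm in})
\]
is holomorphic and invertible on all of $\mathcal M$, for $\lambda$ on the circle. On $\mathcal M^\circ$ it equals $\Phi'A^{-1}$.

The linearisation of (\ref{RH}) at fixed times is $v_-=Jv_+$, with a `plus' vector $v_+$ and a `minus' vector $v_-$. Its solutions form the kernel of the Toeplitz operator $\sT(J)=\Pi_+J$ on the Hardy space of `plus' vectors, where $\Pi_\pm$ are the projections. On $\mathcal M^\circ$ this operator has the inverse $\sT(A)\sT((\Phi')^{-1})$. Hence it is Fredholm of index zero everywhere. Near any point of $\mathcal M$, choose a constant finite-rank operator $\mathsf F$ such that $\mathsf K=\sT(J)+\mathsf F$ is invertible. The holomorphic function
\[
\mathsf D=\det\bigl(\mathsf K^{-1}\sT(J)\bigr)=\det\bigl(1-\mathsf K^{-1}\mathsf F\bigr)
\]
vanishes exactly where $\sT(J)$ has a kernel.

\emph{Locally on $\mathcal M$, $\tau$ equals $\mathsf D^{c_1}$ times a holomorphic function without zeros.}
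The computation follows the theory of the Malgrange form \cite{Mal}; see also \cite{CGL}. Let $\delta$ be a local holomorphic vector field on $\mathcal M$. Subscripts $\delta,\lambda$ on a form denote its components, and $\Res$ of a function is its coefficient of $\lambda^{-1}$. We write $\sim$ for equality up to a function holomorphic on $\mathcal M$ near the chosen point.

Put $\mu=\alpha-\beta=A^{-1}(J^{-1}\dd J)A$. Then
\[
\Sigma=\Psi_{\rm in}^*b+\half\la\mathcal E^{-1}\dd\mathcal E\wedge\dd J\,J^{-1}\ra-\half\la\alpha\wedge\beta\ra ,
\]
and the first two terms are holomorphic on $\mathcal M$. So is
\[
\Res\la\mu_\delta,\mu_\lambda\ra=-\Res\bigl(\la\alpha_\delta,\beta_\lambda\ra+\la\alpha_\lambda,\beta_\delta\ra\bigr).
\]
So are $\tr\alpha$ and $-\tr\beta$, being the `minus' and `plus' parts of $\dd\log\det J$. Hence
\begin{equation}\label{sing}
\delta\log\tau\sim-\Res\la\alpha_\delta,\beta_\lambda\ra\sim-c_1\Res\tr(\alpha_\delta\beta_\lambda).
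\end{equation}

On the other hand, $\delta\log\mathsf D=\Tr\bigl((\sT(J)^{-1}-\mathsf K^{-1})\sT(\delta J)\bigr)$. For matrices $m_1,m_2$ holomorphic near the circle,
\[
\sT(m_1m_2)-\sT(m_1)\sT(m_2)=\Pi_+m_1\Pi_-m_2\Pi_+
\]
is of trace class, with trace $\Res\tr\bigl((\p_\lambda m_1)_+m_2\bigr)$. It follows that $\mathsf K^{-1}\sT(\delta J)-\sT(J^{-1}\delta J)$ is a holomorphic family of trace-class operators. With $m=(\Phi')^{-1}\delta J=\mu_\delta A^{-1}$, we have $\sT(J)^{-1}\sT(\delta J)=\sT(A)\sT(m)$ and $J^{-1}\delta J=Am$. Therefore
\[
\delta\log\mathsf D\sim\Tr\bigl(\sT(A)\sT(m)-\sT(Am)\bigr)=-\Res\tr\bigl((\p_\lambda A)\,m\bigr)=-\Res\tr(\alpha_\delta\beta_\lambda).
\]
Comparison with (\ref{sing}) proves the claim.

For $c_1=1$ the local functions $\tau$ are holomorphic and differ by constant factors. On a simply connected $\mathcal M$ they glue to a single function, which proves (C), Q.E.D.

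In particular, suppose that a tangent vector to $\mathcal M$ changes the solution but not the times, as happens at a fold of the solution over the space of times. Then it gives a nonzero solution of the linearised problem, and for $c_1=1$ the $\tau$-function vanishes at that point.

\end{document}
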